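\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

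\begin{document}

\title{Minimax rates in rank and dimension for the diffusion matrix of a time-changed L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the rank-$k$ diffusion matrix of a $d$-dimensional time-changed L\'evy process from $n$ low-frequency increments. If the Laplace transform of the time change decays polynomially, the spectral norm error is at most a power of $k/n$ plus a strictly higher power of $d/n$, with a logarithmic factor at one critical rank. For finite jump activity the second term is absent. This improves the bound of Belomestny and Trabs and removes their regularity restriction. For gamma time changes we prove lower bounds in which rank and dimension may grow with $n$, and which match the upper bounds in several regimes. If the jump measure has a decaying Fourier transform and $k\le d-2$, the minimax rate is $\sqrt{k/n}$, even without a time change.
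\end{abstract}

\section{Introduction}

In an increment of a L\'evy process over a fixed period, many small jumps look much like Brownian fluctuations. The two can be separated at high frequencies of the characteristic function, which is the basis of spectral estimation \cite{BR,NR}. Without further structure the resulting rates for the diffusion coefficient are logarithmic. A random clock, as used in finance to model business time, can make them polynomial, because some increments then cover a very short period. Inference for such time-changed L\'evy processes was studied by Belomestny \cite{B}.

Belomestny and Trabs \cite{BT} considered a $d$-dimensional process whose diffusion matrix $\Sigma$ has low rank $k$. Suppose that the jump measure has regularity $s>-2$ and that the Laplace transform of the time change decays with exponent $\eta>0$. Their nuclear-norm-penalised estimator has Frobenius error of order
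\begin{equation}\label{eq:BT}
\sqrt k\,\Big(\frac{d\log(d+1)(\log n)^2}{n}\Big)^{\frac{s+2}{2s+4+4\eta-(2\eta\wedge k)}},\qquad\text{provided that }s+2>2\eta\wedge k,
\end{equation}
see \cite[Cor.~4.4]{BT}. They leave two questions open: whether the restriction on $s$ is needed, and what the lower bounds are when $d$ grows with $n$.

As far as we know, \eqref{eq:BT} is still the best bound in this model. The closest later work, by Belomestny, Trabs and Tsybakov \cite{BTT}, treats a deconvolution model that corresponds to a deterministic clock. It gives logarithmic rates for sparse and low-rank matrices, and a high-dimensional lower bound in the sparse case. For high-frequency data, Christensen, Nielsen and Podolskij \cite{CNP} study low-rank quadratic variation without jumps. Papagiannouli \cite{P} shows in dimension two that the bias of a covariance estimator is governed by the co-jumps.

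We address both questions. Theorem~\ref{thm:upper} gives the exponent in \eqref{eq:BT} for every $s>-2$, in spectral norm and with $k/n$ as the base. A logarithm remains only for $k=2\eta$, where it cannot in general be removed. The ambient dimension enters through a second term with a strictly larger exponent, and for $s\ge0$ it does not enter at all. Theorem~\ref{thm:lower} shows that both terms occur. For instance, for a gamma time change with $\eta>1$, $k>2\eta$ and $s\in(-2,-1]$, the minimax rate in spectral norm is
\[
\Big(\frac kn\Big)^{\frac{s+2}{2s+4+2\eta}}+\Big(\frac dn\Big)^{\frac{s+2}{s+2+|s|\eta}}\qquad\text{uniformly in }k\le d\le n .
\]
Finally, for $s>0$ and $k\le d-2$ the problem is not ill-posed, and Theorem~\ref{thm:param} gives the rate $\sqrt{k/n}$.

From \cite{BT} we take the idea of averaging the empirical characteristic function over an annulus, and the variance bound for such averages. We average before inverting the Laplace transform, which avoids the linearisation error behind the restriction on $s$. The main new step is to probe directions nearly orthogonal to the range of $\Sigma$ at much higher frequencies than those inside it. As in \cite{P}, only joint jumps then bias the off-diagonal entries. Directional estimates are combined over nets, as is common in robust statistics \cite{DK}, and completed by the Nystr\"om formula \cite{WS}. For finite activity we find the range from linearly dependent observations, following Hardt and Moitra \cite{HM}. In the lower bounds, jumps imitate a Gaussian perturbation at low frequencies, as in \cite{JR,BT}, and the perturbation is hidden in an unknown direction, as in \cite{DKS}. What is new there is a dimension-free bound on the Fisher information for that direction.

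Section~\ref{sec:setup} describes the model and Section~\ref{sec:est} the estimator. The rates are stated in Section~\ref{sec:rates}, and Section~\ref{sec:disc} lists what remains open. The proofs are in Sections~\ref{sec:pf1} and~\ref{sec:pf2}, with an auxiliary lemma on Gaussian mixtures in the appendix.

\section{Main setup}\label{sec:setup}

Let $X$ be a L\'evy process in $\R^d$. Let $\mathcal T$ be an independent time change whose increments $T_j=\mathcal T(j)-\mathcal T(j-1)$ are i.i.d.\ with a known law $\pi$. We observe only
\[
Y_j=X_{\mathcal T(j)}-X_{\mathcal T(j-1)},\qquad j=1,\dots,n.
\]
These are i.i.d.\ copies of $X_T$, $T\sim\pi$. Their characteristic function is $\phi=\LL(-\psi)$, where $\LL(z)=\int e^{-tz}\pi(\mathrm dt)$ and $\psi$ is the characteristic exponent of $X$. Fix $s>-2$ and $R\ge2$, and put
\[
\beta:=s+2,\qquad r:=\max(-s,0).
\]

\begin{ass}\label{A}
We have $\psi(u)=-\frac12\langle u,\Sigma u\rangle+i\langle b,u\rangle+\Psi(u)$ with
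\[
\Psi(u)=\int\big(e^{i\langle u,y\rangle}-1-i\langle u,y\rangle\one_{\{r>1\}}\big)\nu(\mathrm dy).
\]
Here $|b|\le R$, the matrix $\Sigma$ has rank $k\ge1$ with non-zero eigenvalues in $[1/R,R]$, and
\begin{align*}
&\sup_{|h|=1}\int|\langle h,y\rangle|^r\nu(\mathrm dy)\le R&&\text{if }s<0,\\
&\alpha:=\nu(\R^d)<\infty\quad\text{and}\quad|\F\nu(u)|\le R(1+|u|^2)^{-s/2}\ \text{ for all }u\in\R^d&&\text{if }s\ge0.
\end{align*}
The set of these triplets is denoted by $\mathfrak C_s(d,k)$.
\end{ass}

\begin{ass}\label{B}
For some $\eta>0$, the function $(1+z)^\eta\LL(z)$ is bounded above and away from zero on $[0,\infty)$.
\end{ass}

The conditions on $\nu$ are those of \cite{BT}, without the additional moment condition. We bound the drift and the eigenvalues so that all statements are uniform. Assumption~\ref{B} involves only real arguments, and it follows from the bounds on $\LL$ and $\LL'$ in \cite[Cor.~4.4]{BT}. The main example is the \emph{gamma time change} $\LL(z)=(1+z)^{-\eta}$, which for $\eta=1$ describes exponential waiting times.

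We write $\|\cdot\|_\infty$ for the spectral norm, $\|\cdot\|_2$ for the Frobenius norm, $\F$ for the Fourier transform, and $\NN_K$ for the centred normal law with covariance matrix $K$ or its density. All constants, including those in $\lesssim$ and $\asymp$, depend only on $s$, $R$ and $\pi$. In particular, they never depend on $n$, $d$ or $k$. Set
\[
\kappa:=4\eta-(2\eta\wedge k),\qquad \mu:=\frac{\beta}{r\vee1},\qquad\gamma:=\mu\wedge1 .
\]
For $U\ge1$ and $a\in(0,1]$ let $\Lambda(U):=U^\kappa$ and $[a]:=a$ if $k\ne2\eta$. If $k=2\eta$, let $\Lambda(U):=U^\kappa\log(eU)$ and $[a]:=a\log(e/a)$. For $a>1$ let $[a]:=1$.

\section{The estimator and error bounds}\label{sec:est}

Grant Assumptions~\ref{A} and~\ref{B} and fix a confidence parameter $x\ge1$. The estimator has three stages. Each uses its own subsample of size $\lfloor n/3\rfloor$, whose empirical characteristic function we denote by $\phi_n$. All choices are made measurably, and the estimator is zero if some step is undefined. The results of this section are proved in Section~\ref{sec:pf1}.

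The starting point is that $\LL_U(z):=U^{2\eta}\LL(U^2z)$ is strongly monotone near the real axis.

\begin{lem}\label{lem:mono}
There is $c_0>0$ such that, for all $U\ge1$ and all $z,z'$ in $\mathcal Z:=[\frac1{20R},5R]+i[-c_0,c_0]$,
\[
|\LL_U(z)-\LL_U(z')|\lesssim|z-z'|,\qquad
\Re\big((\LL_U(z')-\LL_U(z))\overline{(z-z')}\big)\gtrsim|z-z'|^2 .
\]
\end{lem}

Call $W\in\R^{d\times k}$ a \emph{good frame} if $W^\top W=I$ and $W^\top\Sigma W\ge\frac1{2R}I$. A rough pilot estimator finds the rank and such a frame.

\begin{lem}\label{lem:pilot}
There are a constant $C$ and a matrix $W_0$, computed from one subsample without knowledge of $k$, such that for $n\ge C(d+x)$ the matrix $W_0$ is a good frame with probability at least $1-e^{-x}$.
\end{lem}

Now fix a good frame $W$. We work on slices of the frequency space of bounded dimension $m:=k\wedge(\lfloor2\eta\rfloor+1)$. Let $D:=\{u\in\R^m:1\le|u|\le2\}$, and let $\Pi$ be the orthogonal projection in $L^2(D)$ onto the complex polynomials of degree at most two. Let $\mathcal K$ be the compact set of those polynomials that map $D$ into $\mathcal Z$. For a unit vector $g\in\R^k$ choose $E_g\in\R^{d\times m}$ with orthonormal columns in $\ran W$, the first being $Wg$. For a shift $v\in\R^d$ and $U\ge1$ define
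\begin{equation}\label{eq:fit}
\hat p_{g,v,U}\in\operatorname*{arg\,min}_{p\in\mathcal K}\Big\|\Pi\Big(\LL_U\circ p-U^{2\eta}\phi_n\big(U(E_g\,\cdot+v)\big)\Big)\Big\|_{L^2(D)} .
\end{equation}
The stochastic error of this fit is bounded uniformly in the shift.

\begin{prop}\label{prop:fit}
Let $z(u):=-U^{-2}\psi(U(E_gu+v))$ satisfy $z(D)\subseteq\mathcal Z$, and let $p\in\mathcal K$. For every $t\ge1$, with probability at least $1-e^{-t}$,
\[
\|\hat p_{g,v,U}-p\|_{L^2(D)}\lesssim\sup_D|z-p|+\sqrt{\Lambda(U)t/n}.
\]
\end{prop}

We use these fits to estimate $\Gamma:=\Sigma W=WA+B$, where $A:=W^\top\Sigma W$ and $B:=(I-WW^\top)\Sigma W$. The two blocks get different cut-offs,
\[
U:=\Big[\frac{k+x}n\Big]^{-1/(2\beta+\kappa)},\qquad V:=\Big[\frac{d+x}n\Big]^{-1/(2\mu+\kappa)}.
\]
Let $\mathcal G$ and $\mathcal H$ be $\frac14$-nets of the unit spheres of $\R^k$ and $(\ran W)^\perp$, with at most $9^k$ and $9^d$ points. Fix a shift length $\tau>0$. Choose a symmetric matrix $\hat A$, and a matrix $\hat B$ with columns in $(\ran W)^\perp$, that minimise
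\[
\max_{g\in\mathcal G}\big|\langle g,\hat Ag\rangle-\Re\partial_1^2\hat p_{g,0,U}(0)\big|
\quad\text{and}\quad
\max_{g\in\mathcal G,h\in\mathcal H}\big|\langle h,\hat Bg\rangle-\tau^{-1}\Re\partial_1\hat p_{g,\tau h,V}(0)\big|,
\]
respectively. If $k=d$, then $\hat B=0$. Put
\[
\hat\Gamma(W,\tau):=W\hat A+\hat B,\qquad\hat\Sigma(W,\tau):=\hat\Gamma\hat A^{-1}\hat\Gamma^\top .
\]

\begin{prop}\label{prop:step}
There is a constant $\eps_0\in(0,1]$ with the following property. Let $W$ be a good frame, and suppose that
\[
U,V\ge1/\eps_0,\qquad\tau\le\eps_0V^\gamma,\qquad\tau\|\Sigma^{1/2}(I-WW^\top)\|_\infty\le\eps_0 .
\]
Then $\|\hat\Gamma(W,\tau)-\Sigma W\|_\infty\lesssim U^{-\beta}+\tau^{-1}V^{-\mu}$ with probability at least $1-2e^{-x}$.
\end{prop}

Thus a better frame allows a longer shift, and a longer shift reduces the only term that involves $d$. For finite activity the ambient dimension can be removed directly. Let $\mathcal V$ be the span of a smallest linearly dependent subfamily of one subsample.

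\begin{lem}\label{lem:exact}
Let $s\ge0$, and let $\pi$ be any law on $(0,\infty)$. There is a constant $C$ such that for $n\ge C(k+x)$ the following holds with probability at least $1-e^{-x}$.
\begin{enumerate}
\item $\ran\Sigma\subseteq\mathcal V$ and $\dim\mathcal V\le k+1$.
\item If $s>0$ and $k\le d-2$, then $\mathcal V=\ran\Sigma+\R b$, and an increment lies in this space if and only if it contains no jump of $X$.
\end{enumerate}
\end{lem}

We can now define the estimator $\hat\Sigma_n$. Put $\tau_0:=\eps_0/\sqrt R$ and $\tau_1:=\eps_1V^\gamma$, where the constant $\eps_1$ is fixed in Section~\ref{sec:pfupper}.
\begin{itemize}
\item For $s<0$, compute $W_0$ from the first subsample. From the second, compute an orthonormal basis $W_1$ of the range of $\hat\Gamma(W_0,\tau_0)$. From the third, compute $\hat\Sigma_n:=\hat\Sigma(W_1,\tau_1)$.
\item For $s\ge0$, compute $\mathcal V$ from the first subsample and project the remaining data onto $\mathcal V$, so that $\dim\mathcal V$ replaces $d$. Compute $W_0$ from the second subsample and $\hat\Sigma_n:=\hat\Sigma(W_0,\tau_0)$ from the third, extended by zero on $\mathcal V^\perp$.
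\end{itemize}

\section{Convergence rates}\label{sec:rates}

The error is described by the two functions
\[
\rho(a):=[a]^{\frac{\beta}{2\beta+\kappa}},\qquad
\omega(a):=\begin{cases}
[a]^{\frac{2\beta}{2\beta+r\kappa}},&-2<s\le-1,\\[2pt]
[a]^{\frac{\beta+1}{2\beta+\kappa}},&-1<s<0,\\[2pt]
0,&s\ge0.
\end{cases}
\]
The exponent of $\rho$ is the one in \eqref{eq:BT}. Since $r<2$, the exponent of $\omega$ is strictly larger.

\begin{thm}\label{thm:upper}
Grant Assumptions~\ref{A} and~\ref{B} with any $s>-2$ and $\eta>0$. There is a constant $C$ such that the following holds for all $1\le k\le d$ and $x\ge1$. Let $n\ge C(d+x)$ if $s<0$, and $n\ge C(k+x)$ if $s\ge0$. Then, with probability at least $1-5e^{-x}$, the estimator $\hat\Sigma_n$ is positive semi-definite, has rank $k$, and satisfies
\[
\frac1{\sqrt{2k}}\|\hat\Sigma_n-\Sigma\|_2\le\|\hat\Sigma_n-\Sigma\|_\infty\le C\Big(\rho\Big(\frac{k+x}n\Big)+\omega\Big(\frac{d+x}n\Big)\Big).
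\]
\end{thm}

In the situation of Lemma~\ref{lem:exact}(ii) we can discard the increments that contain jumps. Assumption~\ref{B} is then unnecessary, so the next result also covers ordinary L\'evy processes, for which $\pi=\delta_1$.

\begin{thm}\label{thm:param}
Grant Assumption~\ref{A} with $s>0$ and $k\le d-2$, and let $\pi$ be any law on $(0,\infty)$ with finite mean. There are an estimator $\tilde\Sigma_n$ and a constant $C$ such that, for $x\ge1$ and $n\ge C(k+x)$,
\[
\P\Big(\|\tilde\Sigma_n-\Sigma\|_\infty>C\sqrt{(k+x)/n}\Big)\le2e^{-x}.
\]
\end{thm}

The lower bounds hold for all sample sizes, ranks and dimensions.

\begin{thm}\label{thm:lower}
Let $\LL(z)=(1+z)^{-\eta}$. There is a constant $c>0$ such that, for all $n\ge1$ and $1\le k\le d$,
\[
\inf_{\hat\Sigma}\sup_{\mathfrak C_s(d,k)}\P\big(\|\hat\Sigma-\Sigma\|_\infty\ge c\,\eps\big)\ge\frac17
\]
in each of the following cases:
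\begin{enumerate}
\item $\eps=\rho(k/n)$, if $s\le0$ or $k=d$;
\item $\eps=\big(1\wedge\frac{d-k}n\big)^{\beta/(\beta+r\eta)}$, if $r(1+\eta)>2$ and $k\le d-2$;
\item $\eps=1\wedge\sqrt{k/n}$. This case holds for every law $\pi$ on $(0,\infty)$.
\end{enumerate}
\end{thm}

Define the minimax rate $\mathcal R$ as the infimum of all $\eps>0$ for which some estimator satisfies $\P(\|\hat\Sigma-\Sigma\|_\infty>\eps)\le\frac1{10}$ on the whole of $\mathfrak C_s(d,k)$.

\begin{cor}\label{cor}
Let $\LL(z)=(1+z)^{-\eta}$. Uniformly in $n$, $d$ and $k$:
\begin{enumerate}
\item If $s\le-1$, $r(1+\eta)>2$ and $k>2\eta$, then
\[
\mathcal R\asymp1\wedge\Big((k/n)^{\frac{\beta}{2\beta+2\eta}}+(d/n)^{\frac{\beta}{\beta+r\eta}}\Big).
\]
\item If $s<0$ and $\omega(d/n)\le\rho(k/n)$, then $\mathcal R\asymp\rho(k/n)$.
\item If $s=0$, or if $s>0$ and $k=d$, then $\mathcal R\asymp\rho(k/n)$.
\item If $s>0$ and $k\le d-2$, then $\mathcal R\asymp1\wedge\sqrt{k/n}$.
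\end{enumerate}
\end{cor}

\begin{proof}
For the upper bounds take $x=4$ in Theorems~\ref{thm:upper} and~\ref{thm:param}. If their condition on $n$ fails, the claimed rate is of order one and the zero estimator attains it. The lower bounds follow from Theorem~\ref{thm:lower}. In (i), the first term dominates up to a constant if $d\le3k$, and otherwise $d-k\ge2\vee\frac d2$.
\end{proof}

\begin{remarks}\hspace*{1em}
\begin{enumerate}
\item Take exponential waiting times, $s=-3/2$ and $3\le k\le d\le n$. The condition in \eqref{eq:BT} fails, and \cite[Rem.~4.5]{BT} reports the rate $n^{-1/9}$ for fixed $d$. The minimax rate is $(k/n)^{1/6}+(d/n)^{1/4}$.
\item The condition in Corollary~\ref{cor}(ii) always allows $d$ to grow polynomially in $n$. For example, for $s=-1$ and $k\ne2\eta$ it holds whenever $d\le\sqrt{kn}$.
\item For $s>0$ and $k\le d-2$ the exponent in \eqref{eq:BT} is not minimax on $\mathfrak C_s(d,k)$, even for fixed $d$. This qualifies the optimality claim in \cite{BT}. The jump measures in the proof of \cite[Thm.~4.6]{BT} are carried by a proper subspace when $k<d$, so their Fourier transforms do not decay on $\R^d$.
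\end{enumerate}
\end{remarks}

\section{Discussion}\label{sec:disc}

Two parts of the parameter range are not settled by Corollary~\ref{cor}. The first is $s<0$ with $\omega(d/n)>\rho(k/n)$, outside case (i). There we do not claim that the second term in Theorem~\ref{thm:upper} is sharp. The second is $s>0$ with $k=d-1$, where $\ran\Sigma+\R b$ can be the whole space. Moreover, the non-parametric lower bounds are proved only for gamma time changes. For bounded $k$ the corollary also gives the minimax rate in Frobenius norm, with $d$ allowed to grow. For growing $k$ we do not know whether the factor $\sqrt k$ is optimal.

Our estimator adapts to $k$, but uses $s$, $R$ and $\pi$. It searches over nets and subsets of exponential size, whereas the estimator of \cite{BT} solves a convex problem and also covers approximately low rank. We do not know whether the present rates can be attained in polynomial time.

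\section{Proofs of the error bounds}\label{sec:pf1}

For $s<0$ we will use
\begin{equation}\label{eq:incr}
|\Psi(u+v)-\Psi(v)|\le2R\,|u|^{r\wedge1}(|u|+|v|)^{(r-1)_+},\qquad u,v\in\R^d .
\end{equation}
For $r\le1$ this follows from $|e^{ia}-1|\le2|a|^r$. For $r>1$, the derivative of $t\mapsto\Psi(v+tu)$ is bounded by $2\int|\langle u,y\rangle||\langle v+tu,y\rangle|^{r-1}\nu(\mathrm dy)$, and H\"older's inequality applies. For $s\ge0$ we have $\Psi=\F\nu-\alpha$ with $\alpha\le R$. In all cases $|\Psi(u)|\le2R|u|^r$.

We also use that the spectral norm of a matrix is at most twice the maximum of its bilinear form over two $\frac14$-nets. For a symmetric matrix, the modulus of the quadratic form on one net suffices \cite[Sec.~4.4]{V}.

\subsection{Proof of the monotonicity property: Lemma~\ref{lem:mono}}

Let $a\ge1/(20R)$. By convexity and Assumption~\ref{B}, for a large constant $K$,
\[
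-\LL'(a)\ge\frac{\LL(a)-\LL(Ka)}{(K-1)a}\gtrsim a^{-\eta-1}.
\]
For $\Re z=a$ and $j=1,2$ we have $|\LL^{(j)}(z)|\le\int t^je^{-ta}\pi(\mathrm dt)\lesssim a^{-j}\LL(a/2)\lesssim a^{-\eta-j}$. Hence $-\LL_U'\gtrsim1$ on $[\frac1{20R},5R]$, and $|\LL_U'|+|\LL_U''|\lesssim1$ on the vertical strip over this interval. For small $c_0$ it follows that $-\Re\LL_U'\gtrsim1$ on $\mathcal Z$. Integrating along the segment from $z$ to $z'$ gives both claims.\qed

\subsection{Construction of the pilot estimator: Lemma~\ref{lem:pilot}}

Let $\eps\le1/4$ be a small constant and $U_0$ a large one. Let $\mathcal U$ be an $\eps$-net of $\{|u|\le3\}$ with at most $(1+6/\eps)^d$ points. Consider non-zero symmetric matrices $\Sigma'$ with spectrum in $\{0\}\cup[1/R,R]$. Call $\Sigma'$ admissible if
\[
\big|U_0^{2\eta}\phi_n(U_0u)-\LL_{U_0}(\tfrac12\langle u,\Sigma'u\rangle)\big|\le\eps
\quad\text{for all }u\in\mathcal U\text{ with }\langle u,\Sigma'u\rangle>\tfrac1{5R}.
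\]
For $|u|\le3$ we have $|U_0^{-2}\psi(U_0u)+\frac12\langle u,\Sigma u\rangle|\lesssim U_0^{-1}+U_0^{r-2}$. By Lemma~\ref{lem:mono} we can therefore choose $U_0=U_0(\eps)$ such that $\Sigma$ satisfies the condition with $\phi$ in place of $\phi_n$ and $\eps/2$ in place of $\eps$. By Hoeffding's inequality and a union bound, $\Sigma$ is admissible with probability at least $1-e^{-x}$ if $n\ge C(d+x)$.

On this event let $\Sigma'$ be any admissible matrix. Choose leading unit eigenvectors $e,e'$ of $\Sigma,\Sigma'$ with $\langle e,e'\rangle\ge0$, and put $u_0=e+e'$. If $|u-u_0|\le\frac12$, then $\langle u,e\rangle,\langle u,e'\rangle\ge\frac12$, so both quadratic forms are at least $1/(4R)$ at $u$. By Lemma~\ref{lem:mono}, $q(u):=\langle u,(\Sigma'-\Sigma)u\rangle$ is $O(\eps)$ at the net points in this ball. Since $q$ is Lipschitz there with a constant $O(1)$, it is $O(\eps)$ on $\{|u-u_0|\le\frac14\}$. The identity $2q(h)=q(u_0+h)+q(u_0-h)-2q(u_0)$ now gives $\|\Sigma'-\Sigma\|_\infty\lesssim\eps$.

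Fix $\eps$ such that this norm is at most $1/(2R)$. By Weyl's inequality $\Sigma'$ has rank $k$, and any orthonormal basis $W_0$ of its range is a good frame.\qed

\subsection{Proof of the bound for one fit: Proposition~\ref{prop:fit}}

Write $E=E_g$, $\hat p=\hat p_{g,v,U}$ and $f_n(u)=U^{2\eta}\phi_n(U(Eu+v))$, so that $\E f_n=\LL_U\circ z$. Norms and inner products are those of $L^2(D)$. Since $\hat p-p$ is a quadratic polynomial, Lemma~\ref{lem:mono} gives
\[
\|\hat p-p\|^2\lesssim\Re\langle\LL_U\circ p-\LL_U\circ\hat p,\hat p-p\rangle\le\|\Pi(\LL_U\circ p-\LL_U\circ\hat p)\|\,\|\hat p-p\|.
\]
By minimality in \eqref{eq:fit} and the Lipschitz bound,
\[
\|\hat p-p\|\lesssim\|\Pi(\LL_U\circ p-f_n)\|\lesssim\sup_D|z-p|+\|\Pi(f_n-\E f_n)\| .
\]
The range of $\Pi$ has bounded dimension. For a member $e$ of a fixed real orthonormal basis, $\langle f_n,e\rangle$ is an average of i.i.d.\ copies of
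\[
\xi=U^{2\eta}e^{iU\langle v,Y_1\rangle}\int_De(u)e^{iU\langle Eu,Y_1\rangle}\dd u .
\]
We have $|\xi|\lesssim U^{2\eta}\le\Lambda(U)$. Since $|\phi(u)|\le\LL(\frac12\langle u,\Sigma u\rangle)$ and $W$ is good,
\[
\E|\xi|^2=U^{4\eta}\iint_{D^2}e(u)e(u')\phi(UE(u-u'))\dd u\dd u'
\lesssim U^{4\eta}\int_{u\in\R^m,|u|\le4}\frac{\mathrm du}{(1+U^2|u|^2)^\eta}\lesssim\Lambda(U).
\]
The last step uses that $m=k$ if $k\le2\eta$, and $m>2\eta$ otherwise. Put $a=\Lambda(U)t/n$. Bernstein's inequality yields $\|\Pi(f_n-\E f_n)\|\lesssim\sqrt a+a$ with probability at least $1-e^{-t}$. This proves the claim for $a\le1$. For $a>1$ it is trivial, because $\mathcal K$ is bounded.\qed

\subsection{Proof of the bound for the two blocks: Proposition~\ref{prop:step}}

We start with $B$. Fix $g\in\mathcal G$ and $h\in\mathcal H$, and put $E=E_g$ and $v=\tau h$. Let $\Psi_0:=\Psi(Vv)$ if $s<0$, and $\Psi_0:=-\alpha$ if $s\ge0$. We compare $z(u)=-V^{-2}\psi(V(Eu+v))$ with the polynomial
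\[
p(u):=\tfrac12|\Sigma^{1/2}(Eu+v)|^2-iV^{-1}\langle b,Eu+v\rangle-V^{-2}\Psi_0 .
\]
For $u\in D$ we have $\frac12|\Sigma^{1/2}Eu|^2\in[\frac1{4R},2R]$ and $|\Sigma^{1/2}v|\le\eps_0$. Since $\gamma\le1$, the drift term is at most $3R\eps_0$ in modulus. Since $r\gamma\le2-r$, both $V^{-2}|\Psi_0|$ and $V^{-2}|\Psi(V(Eu+v))|$ are at most $2RV^{r-2}(2+\eps_0V^\gamma)^r$, which tends to zero with $\eps_0$, uniformly in $V\ge1/\eps_0$. So for small $\eps_0$ both $z$ and $p$ map $D$ into $\mathcal Z$.

For $s<0$, \eqref{eq:incr} gives
\[
\sup_D|z-p|\lesssim V^{-\beta}(2+\tau)^{(r-1)_+}\lesssim V^{-\beta+\gamma(r-1)_+}=V^{-\mu}.
\]
For $s\ge0$ we use $|Eu+v|\ge|u|\ge1$ to get $|z(u)-p(u)|=V^{-2}|\F\nu(V(Eu+v))|\le RV^{-\beta}=RV^{-\mu}$. The choice of $V$ ensures $\Lambda(V)(d+x)/n\lesssim V^{-2\mu}$. Apply Proposition~\ref{prop:fit} with $t=x+2d\log9$. With probability at least $1-e^{-x}$ we obtain $\|\hat p_{g,\tau h,V}-p\|_{L^2(D)}\lesssim V^{-\mu}$ for all $g$ and $h$ simultaneously.

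As $m$ is bounded, the same bound holds for each coefficient. Moreover $\Re\partial_1p(0)=\tau\langle h,Bg\rangle$. Hence $B$, and therefore also $\hat B$, has criterion value $O(\tau^{-1}V^{-\mu})$. The net bound gives $\|\hat B-B\|_\infty\lesssim\tau^{-1}V^{-\mu}$.

For $A$, repeat the argument with $v=0$, cut-off $U$ and $t=x+k\log9$. Now $\sup_D|z-p|\lesssim U^{-\beta}$, $\Lambda(U)(k+x)/n\lesssim U^{-2\beta}$ and $\partial_1^2p=\langle g,Ag\rangle$. Thus $\|\hat A-A\|_\infty\lesssim U^{-\beta}$ with probability at least $1-e^{-x}$.\qed

\subsection{Proof of the exact recovery: Lemma~\ref{lem:exact}}

An increment is jump-free with probability $\LL(\alpha)\ge\LL(R)>0$, and it then lies in $\mathcal V_*:=\ran\Sigma+\R b$. By Chernoff's bound, the subsample contains $k+2$ such increments with probability at least $1-e^{-x}$. A smallest dependent subfamily $(Y_j)_{j\in J}$ then has $|J|\le k+2$, so $\dim\mathcal V\le k+1$. By minimality, each of its members lies in the span of the others, and this span is $\mathcal V$.

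(i) If a fixed subspace does not contain $\ran\Sigma$, it is orthogonal to some $h$ with $\Sigma h\ne0$. Since $T_j>0$, the variable $\langle h,Y_j\rangle$ has no atoms, so $Y_j$ misses the subspace almost surely. By independence, almost surely no $Y_j$ lies in a span of other observations unless that span contains $\ran\Sigma$.

(ii) For $s>0$ and $h\neq0$, the image of $\nu$ under $\langle h,\cdot\rangle$ has a Fourier transform that vanishes at infinity, so it has no atoms. Hence an increment containing a jump almost surely misses any fixed proper subspace. Applied to $\mathcal V_*$, this gives the last claim. Applied to spans of other observations, it shows that all $Y_j$, $j\in J$, are jump-free. So $\mathcal V\subseteq\mathcal V_*$. Finally, $Y_j\in T_jb+\ran\Sigma$ and (i) give $b\in\mathcal V$.\qed

\section{Proofs of the convergence rates}\label{sec:pf2}

\subsection{Proof of the upper bound: Theorem~\ref{thm:upper}}\label{sec:pfupper}

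For a good frame, $A$ has the same rank as $\Sigma$, and so $\Sigma=\Gamma A^{-1}\Gamma^\top$. Also $\|\Gamma\|_\infty\le R$, $\|A^{-1}\|_\infty\le2R$ and $\hat A-A=W^\top(\hat\Gamma-\Gamma)$. If $\|\hat\Gamma-\Gamma\|_\infty\le1/(4R)$, it follows that $\hat A\ge\frac1{4R}I$, that $\hat\Gamma$ and $\hat\Sigma(W,\tau)$ have rank $k$, and that
\begin{equation}\label{eq:nys}
\|\hat\Sigma(W,\tau)-\Sigma\|_\infty\lesssim\|\hat\Gamma-\Gamma\|_\infty .
\end{equation}
By enlarging $C$ we may assume that $U$ and $V$ exceed any given constant. Each stage is analysed conditionally on the previous ones.

Let $s<0$. By Lemma~\ref{lem:pilot}, $W_0$ is good with probability at least $1-e^{-x}$. Proposition~\ref{prop:step} applies to $(W_0,\tau_0)$. Since $\mu\le\beta$ and $k\le d$, we have $U^{-\beta}\le V^{-\mu}$. So $\hat\Gamma_0:=\hat\Gamma(W_0,\tau_0)$ is within $O(V^{-\mu})$ of $\Gamma_0:=\Sigma W_0$. For a unit vector $h\perp\ran W_1$ we have $\hat\Gamma_0^\top h=0$, and thus
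\[
|\Sigma^{1/2}h|^2\le2R|\Gamma_0^\top h|^2=2R|(\Gamma_0-\hat\Gamma_0)^\top h|^2\lesssim V^{-2\mu}.
\]
Consequently $\Sigma^{1/2}W_1W_1^\top\Sigma^{1/2}$ is within $O(V^{-2\mu})$ of $\Sigma$. Its non-zero eigenvalues are those of $W_1^\top\Sigma W_1$, so $W_1$ is good. Since $\gamma\le\mu$, Proposition~\ref{prop:step} applies to $(W_1,\tau_1)$ if $\eps_1$ is a small enough constant. By \eqref{eq:nys}, with total probability at least $1-5e^{-x}$,
\[
\|\hat\Sigma_n-\Sigma\|_\infty\lesssim U^{-\beta}+V^{-\gamma-\mu}=\rho\Big(\frac{k+x}n\Big)+\omega\Big(\frac{d+x}n\Big).
\]

Let $s\ge0$. On the event of Lemma~\ref{lem:exact}, the projected process belongs to $\mathfrak C_s(d',k)$ with $d'\le k+1$, and its diffusion matrix is the restriction of $\Sigma$ to $\mathcal V$. Here $\mu=\beta$ and $V\asymp U$. Lemma~\ref{lem:pilot}, Proposition~\ref{prop:step} and \eqref{eq:nys} give the error $O(U^{-\beta})$.

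The Frobenius bound holds because $\hat\Sigma_n-\Sigma$ has rank at most $2k$.\qed

\subsection{Proof of the parametric rate: Theorem~\ref{thm:param}}

Work on the event of Lemma~\ref{lem:exact} for the first subsample. An increment $Y$ from the second subsample satisfies
\[
\E\big[e^{i\langle u,Y\rangle}\one_{\{Y\in\mathcal V\}}\big]=\LL(z(u)),\qquad z(u):=\alpha+\tfrac12\langle u,\Sigma u\rangle-i\langle b,u\rangle .
\]
Since $\pi$ has a finite mean, $\LL'$ is continuous on $\{\Re z\ge0\}$, and it is negative on $[0,\infty)$. So there is $\eps\in(0,1]$ such that $-\Re\LL'\gtrsim1$ on $[0,2R]+i[-R\eps,R\eps]$. This rectangle contains $z(u)$ for $|u|\le\eps$, and on it $|\LL(z)-\LL(z')|\gtrsim|z-z'|$.

Let $\hat z(u)$ be a point of the rectangle at which $\LL$ is closest to the empirical mean of $e^{i\langle u,Y\rangle}\one_{\{Y\in\mathcal V\}}$. Let $g$ range over a $\frac14$-net of the unit sphere of $\mathcal V$ with at most $9^{k+1}$ points. By Hoeffding's inequality, with probability at least $1-e^{-x}$,
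\[
\max_g\big|2\eps^{-2}\Re(\hat z(\eps g)-\hat z(0))-\langle g,\Sigma g\rangle\big|\lesssim\sqrt{(k+x)/n}.
\]
Let $\tilde\Sigma_n$ minimise the left-hand side, in place of $\Sigma$, among the symmetric matrices with range in $\mathcal V$. The net bound completes the proof.\qed

\subsection{Proof of the lower bounds: Theorem~\ref{thm:lower}}

All hypotheses have $b=0$ and symmetric jump measures. In (i) and (iii) we may assume $d=k$, because appending zero coordinates preserves Assumption~\ref{A} if $s\le0$ or $\nu=0$. The information $\JJ$ and the norm $\|\cdot\|_K$ are defined in the appendix.

\medskip
\emph{Step 1: The hypotheses.} Let $\Sigma_0$ be the projection onto the first $k$ coordinates and $0<\theta\le1/20$. For a unit vector $w\perp e_1$ write $u_w=\sum_jw_ju_j$, and put
\[
\Sigma_w:=(I+\theta we_1^\top)\Sigma_0(I+\theta e_1w^\top),\qquad
q_w(u):=\tfrac12\langle u,(\Sigma_w-\Sigma_0)u\rangle=\theta u_1u_w+\tfrac{\theta^2}2u_w^2 .
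\]
Then $\Sigma_w$ has rank $k$, its non-zero eigenvalues lie in $[\frac45,2]$, and $\Sigma_we_1=e_w:=e_1+\theta w$.

Fix an integer $L>\eta(1\vee\beta^{-1})$. For $\delta\in(0,1]$ and small constants $c_1,c_2\in(0,1]$ set
\[
\lambda:=c_1\delta^{s/2},\qquad\theta:=c_2\lambda\delta=c_1c_2\delta^{\beta/2},\qquad Q_w(u):=\tfrac14(u_1^2+u_w^2).
\]
For $j\ge1$ let $\chi_{j,w}$ be the signed measure with Fourier transform $-q_w(u)e^{j\delta(Q_w(u)-|u|^2/2)}$. It has total mass zero. Its density with respect to $\NN_{j\delta I}$ at the point $\sqrt{j\delta}\,y$ is
\[
\frac2{j\delta}\big(4\theta y_1y_w+\theta^2(2y_w^2-1)\big)e^{-(y_1^2+y_w^2)/2}=O(\theta/\delta).
\]
So for small $c_2$ we have $\binom Lj|\chi_{j,w}|\le\lambda\NN_{j\delta I}$. Define
\[
\nu_w:=\nu'+\sum_{j=1}^L\Big(2\lambda\NN_{j\delta I}+(-1)^j\binom Lj\chi_{j,w}\Big).
\]
The $j$th summand lies between $\lambda\NN_{j\delta I}$ and $3\lambda\NN_{j\delta I}$. In case (i) let $\nu':=0$. In case (ii) the assumption $r(1+\eta)>2$ allows us to fix $\sigma\in(\frac1{1+\eta},\frac r2)$, and we let $\nu':=\lambda\int_0^1\NN_{a\delta I}\,a^{-1-\sigma}\dd a$.

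For $s<0$ and $|h|=1$ we get $\int|\langle h,y\rangle|^r\nu_w(\mathrm dy)\lesssim\lambda\delta^{r/2}=c_1$. For $s\ge0$,
\[
|\F\nu_w(u)|\lesssim\lambda(1+\delta|u|^2)e^{-\delta|u|^2/4}\lesssim c_1(1+|u|^2)^{-s/2}.
\]
Hence the triplets belong to $\mathfrak C_s(d,k)$ for small $c_1$. Their exponents are
\begin{equation}\label{eq:psiw}
\psi_w(u)=\psi_*(u)-q_w(u)\big(1-e^{\delta(Q_w(u)-|u|^2/2)}\big)^L,
\end{equation}
where $\psi_*$ does not depend on $w$. Let $P_w$ be the law of one observation and $\phi_w$ its characteristic function.

\medskip
\emph{Step 2: Reduction to an information bound.} Let $w$ range over the unit sphere in the span of $m\ge2$ coordinate vectors other than $e_1$. A dot denotes the derivative along a great circle with unit tangent $w'$. Suppose that, for all such $w$ and $w'$,
\begin{equation}\label{eq:need}
\JJ(\dot\phi_w\mid P_w)\le\II\qquad\text{and}\qquad n\II\le m/16 .
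\end{equation}
Consider the cube $\{\pm m^{-1/2}\}^m$. Neighbouring vertices are joined by an arc of length at most $4/\sqrt m$. By Lemma~\ref{lem:info}(iii), their $n$-fold product laws have squared Hellinger distance at most $4n\II/m\le\frac14$, and so total variation distance at most $\frac12$.

By Assouad's lemma \cite[Thm.~2.12]{T}, any estimator of the signs of $w$ makes at least $m/4$ errors in expectation under some vertex. It then makes at least $m/8$ errors with probability at least $1/7$. Apply this to the signs of $\hat\Sigma e_1$. Since $\Sigma_we_1=e_1+\theta w$, we obtain $\|\hat\Sigma-\Sigma_w\|_\infty\ge\theta/\sqrt8$ with probability at least $1/7$.

\medskip
\emph{Step 3: The derivative.} Expanding \eqref{eq:psiw} and differentiating gives
\begin{equation}\label{eq:dot}
\dot\psi_w(u)=\sum_{j=0}^L(-1)^j\binom LjF_{j\delta}(u)e^{-j\delta|u|^2/2},\qquad
F_a(u):=-u_{w'}\Big(\theta(u_1+\theta u_w)+\frac a2u_wq_w(u)\Big)e^{aQ_w(u)}.
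\end{equation}
Put $\tilde F_a:=F_ae^{aq_w}$. Let $S>0$ and $K\ge\frac45SI$. We claim that, for $0\le a\le S$ and $0\le l\le L$,
\begin{equation}\label{eq:F}
\|\partial_a^lF_a\|_K^2+\|\partial_a^l\tilde F_a\|_K^2\lesssim\frac{\theta^2}{S^{2l+1}}\Big(\langle e_w,K^{-1}e_w\rangle+\frac{\theta^2}S\Big),
\qquad\|F_0\|_K^2\lesssim\frac{\theta^2}S\langle e_w,K^{-1}e_w\rangle .
\end{equation}
To see this, evaluate at the complex Gaussian vector $u=K^{-1/2}\zeta$. Both $|Q_w|$ and $|Q_w+q_w|$ are at most $\frac3{10}(|u_1|^2+|u_w|^2)$. So the moment of order $5/2$ of the exponential factor is at most
\[
\E\exp\big(\tfrac34S(|u_1|^2+|u_w|^2)\big)\le(1-\tfrac{15}{16})^{-2}.
\]
The other factors are products of boundedly many Gaussian linear forms, where we write $q_w=\theta u_w((u_1+\theta u_w)-\frac\theta2u_w)$. The forms $u_1,u_w,u_{w'}$ have variance $O(1/S)$, and $u_1+\theta u_w$ has variance $\langle e_w,K^{-1}e_w\rangle$. H\"older's inequality gives \eqref{eq:F}.

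\medskip
\emph{Step 4: Directions inside the range.} We prove (i) for $k>2\eta$, and (iii). First let $d=k\ge3$ and $m=k-1$.

Let $N$ be the number of jumps up to time $T$. Given $T$, it is Poisson with mean $2L\lambda T$. The joint density of $(N,T)$ is $f_N(t)=C_Nt^{\eta+N-1}e^{-(1+2L\lambda)t}$ for some numbers $C_N>0$. Put $\bar f_N(t):=tf_N(t)\one_{\{t>0\}}$, and let $\phi_J$ be the characteristic function of one jump. Then
\[
\phi_w=\E\big[\phi_J^Ne^{-T\langle u,\Sigma_wu\rangle/2}\big],\qquad\dot\phi_w=\E\big[T\dot\psi_w\,\phi_J^Ne^{-T\langle u,\Sigma_wu\rangle/2}\big].
\]
Insert \eqref{eq:dot}, use $\frac12|u|^2=\frac12\langle u,\Sigma_wu\rangle-q_w(u)$, and shift the time variable by $j\delta$ in the $j$th term. This gives $\dot\phi_w=\E[F_{N,T}\,\phi_J^Ne^{-T\langle u,\Sigma_wu\rangle/2}]$ with
\[
F_{N,T}:=\frac1{f_N(T)}\sum_{j=0}^L(-1)^j\binom Lj\bar f_N(T-j\delta)\tilde F_{j\delta}.
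\]
By \eqref{eq:mix}, $\JJ(\dot\phi_w\mid P_w)\le\E\|F_{N,T}\|_K^2$ with $K=T\Sigma_w$.

For $a\le T$, \eqref{eq:F} with $S=T$ gives $\|\partial_a^l\tilde F_a\|_K\lesssim\theta T^{-l-1}$. Since $\lambda\delta\le1$, we have $\bar f_N(T-a)\lesssim Tf_N(T)$ for $0\le a\le L\delta$. Hence $\|F_{N,T}\|_K\lesssim\theta$ always. If $T>2L\delta$, then also
\[
|\bar f_N^{(l)}(T-a)|\lesssim\Big(\frac{N+1}T+1+\lambda\Big)^lTf_N(T),\qquad0\le a\le L\delta,\quad l\le L .
\]
Bounding the $L$th difference by the $L$th derivative in $a$, we obtain in this case
\[
\|F_{N,T}\|_K\lesssim\theta\delta^L\Big(\frac{N+1}T+1+\lambda\Big)^L .
\]
Now use $\E[(N+1)^{2L}\mid T]\lesssim(1+\lambda T)^{2L}$, $\lambda\delta\le\delta^{\beta/2}$ and the choice of $L$:
\[
\JJ(\dot\phi_w\mid P_w)\lesssim\theta^2\Big(\P(T\le2L\delta)+\E\big[(\delta/T+\delta+\delta^{\beta/2})^{2L}\one_{\{T>2L\delta\}}\big]\Big)\lesssim\theta^2\delta^\eta\lesssim\delta^{\beta+\eta}.
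\]
So \eqref{eq:need} holds for $\delta=c_3(1\wedge k/n)^{1/(\beta+\eta)}$ with small $c_3$. Then $\theta\asymp(1\wedge k/n)^{\beta/(2\beta+2\eta)}$, which is $\rho(k/n)$ if $k>2\eta$.

For (iii), use the matrices $\Sigma_w$ with $\nu=0$. Then $\dot\psi_w=F_0$, and for any $\pi$ we have $\JJ(\dot\phi_w\mid P_w)\le\E[T^2\|F_0\|^2_{T\Sigma_w}]\lesssim\theta^2$. Take $\theta=c_3(1\wedge\sqrt{k/n})$.

If $k\le2$, use the above constructions in dimension three, with the neighbours $w_\pm=(e_3\pm e_2)/\sqrt2$. Project onto a $k$-dimensional subspace containing $g=(e_1+e_2)/\sqrt2$. The projected triplets lie in $\mathfrak C_s(k,k)$, and their product laws have total variation distance at most $\frac12$. Moreover $\langle g,(\Sigma_{w_+}-\Sigma_{w_-})g\rangle=\sqrt2\theta$. So under one of them any estimator errs by at least $\theta/\sqrt2$ with probability at least $1/4$.

\medskip
\emph{Step 5: Directions outside the range.} For (ii) let $w\in\operatorname{span}(e_{k+1},\dots,e_d)$ and $m=d-k$. By Lemma~\ref{lem:info}(i), $\JJ(\dot\phi_w\mid P_w)\le\int\II_t\,\pi(\mathrm dt)$, where $\II_t$ is the information of $t\dot\psi_we^{t\psi_w}$ with respect to the law of $X_t$.

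Fix $t$ and put $M:=\lambda t$. The jumps from $\nu'$ contribute the mixture $\E\NN_{\delta ZI}$ to the law of $X_t$, where $\E e^{-zZ}=\exp(-M\int_0^1(1-e^{-az})a^{-1-\sigma}\dd a)$. Therefore
\begin{equation}\label{eq:Z}
\E[1/Z]=\int_0^\infty\E e^{-zZ}\dd z\le1+\int_1^\infty e^{-cMz^\sigma}\dd z\lesssim1+M^{-1/\sigma}.
\end{equation}
For any $j_0\in\{1,\dots,L\}$ we can also split off $\lambda\NN_{j_0\delta I}$ from $\nu_w$. With an independent Poisson variable $N$ of mean $M$ and some characteristic function $\tilde\phi$, this gives
\[
e^{t\psi_w}=\tilde\phi\;\E e^{-\langle u,Ku\rangle/2},\qquad K:=t\Sigma_w+SI,\qquad S:=\delta(Z+j_0N).
\]
Since $K\ge te_we_w^\top$, we have $\langle e_w,K^{-1}e_w\rangle\le1/t$. Also $\theta t\le M\delta$. With $A:=M\delta/S$, \eqref{eq:F} becomes
\begin{equation}\label{eq:F2}
t^2\|F_0\|_K^2\lesssim\theta A,\qquad t^2\|\partial_a^lF_a\|_K^2\lesssim\theta(A+A^2)S^{-2l}\quad(0\le a\le S).
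\end{equation}
We will use the Poisson identity $\E f(N+j)=\E[h_jf(N)]$, where $h_j:=N(N-1)\cdots(N-j+1)/M^j$.

Let $M\le2L$. We bound the terms of \eqref{eq:dot} separately by \eqref{eq:mix}. The term $j=0$ has information $O(\theta M\E[1/Z])=O(\theta M^{1-1/\sigma})$. For $j\ge1$ take $j_0=j$. The factor $e^{-j\delta|u|^2/2}$ raises $N$ by one, so this term has information of order at most $\E[h_1^2t^2\|F_{j\delta}\|_K^2\one_{\{N\ge1\}}]$. On $\{N\ge1\}$ we have $S\ge j\delta$ and $A\le M$, so this is $O(\theta M\E h_1^2)=O(\theta)$. As $\sigma<1$, we conclude that $\II_t\lesssim\theta M^{1-1/\sigma}$.

Let $M>2L$, and take $j_0=1$. The Poisson identity and \eqref{eq:mix} give
\[
\II_t\le\E\|F\|_K^2,\qquad F:=t\sum_{j=0}^L(-1)^j\binom Ljh_jF_{j\delta}.
\]
Only the terms with $j\le N$ are non-zero, and for these $j\delta\le S$. On $\{N<M/2\}$ we have $h_j\le1$. There \eqref{eq:F2} bounds $\|F\|_K^2$ by $O(\theta M/Z)$ if $N=0$, and by $O(\theta M^2)$ otherwise. By \eqref{eq:Z} and Chernoff's bound, this event contributes $O(\theta M^2e^{-M/8})$.

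On $\{N\ge M/2\}$ we have $A\le2$ and $S\ge M\delta/2>L\delta$. The Leibniz rule for differences gives
\[
F=t\sum_{l=0}^L\binom Ll\mathsf C_l\sum_{j=0}^{L-l}(-1)^j\binom{L-l}jF_{(l+j)\delta},\qquad\mathsf C_l:=\sum_{j=0}^l(-1)^j\binom ljh_j .
\]
By \eqref{eq:F2}, $t$ times the inner sum has norm $O(\sqrt\theta M^{-(L-l)})$. The $\mathsf C_l$ are the Charlier polynomials evaluated at $N$, so $\E\mathsf C_l^2=l!\,M^{-l}$. Altogether $\II_t\lesssim\theta M^{-L}$.

Since $\pi(\mathrm dt)\lesssim t^{\eta-1}\mathrm dt$, $1/\sigma<1+\eta$ and $L>\eta$,
\[
\JJ(\dot\phi_w\mid P_w)\lesssim\theta\lambda^{-\eta}\Big(\int_0^{2L}M^{\eta-1/\sigma}\dd M+\int_{2L}^\infty M^{\eta-1-L}\dd M\Big)\lesssim\delta^{(\beta+r\eta)/2}.
\]
So \eqref{eq:need} holds for $\delta=c_3(1\wedge\frac{d-k}n)^{2/(\beta+r\eta)}$. As $\theta\asymp\delta^{\beta/2}$, this proves (ii).

\medskip
\emph{Step 6: Small rank.} It remains to prove (i) for $d=k\le2\eta$, so the dimension is now bounded. We adapt the two-point construction of \cite{BT}. An extra bump dominates the perturbation, which makes their condition $k\le s$ unnecessary.

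Let $G(y):=(1+|y|^2)^{-k-2}$. The function $\F G$ and its derivatives up to order $k+2$ decay faster than any power. Let $\chi$ be smooth and even with $\one_{\{|u|\le1\}}\le\chi\le\one_{\{|u|\le2\}}$, and let $H$ be the Schwartz function with $\F H(u)=\frac12|u|^2\chi(u)$. For $U\ge2$ put $\lambda:=c_1U^{-s}$ and $\theta:=c_2\lambda U^{-2}$. For $\tau\in[0,\theta]$ define
\[
\Sigma_\tau:=(1+\tau)I,\qquad\nu_\tau(y):=c_1G(y)+U^k\big(\lambda G(Uy)+\tau U^2H(Uy)\big).
\]
For small $c_2$ we have $\tau U^2|H|\le\lambda G$, so $\nu_\tau\ge0$. If $s<0$, then $\int|y|^r\nu_\tau\lesssim c_1$. If $s\ge0$, then
\[
|\F\nu_\tau(u)|\lesssim c_1(1+|u|)^{-s}+\lambda(1+|u|/U)^{-s}\lesssim c_1(1+|u|)^{-s}.
\]
So the triplets lie in $\mathfrak C_s(k,k)$ for small $c_1$. Their exponents are $\psi_\tau(u)=\psi_0(u)-\frac\tau2|u|^2(1-\chi(u/U))$.

Put $z_\tau(u):=U^{-2}(1-\psi_\tau(Uu))\ge|u|^2/2$. On $\{|u|\ge1\}$ its derivatives up to order $k+2$ are $O(|u|^2)$. Therefore
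\[
\partial_\tau\phi_\tau(Uu)=-\tfrac\eta2U^{-2\eta}|u|^2(1-\chi(u))z_\tau(u)^{-\eta-1}
\]
and its $u$-derivatives up to that order are $O(U^{-2\eta}|u|^{-2\eta}\one_{\{|u|\ge1\}})$. This is square integrable, as $k<4\eta$. Let $p_\tau$ be the density of one observation. Plancherel's identity and rescaling give
\begin{equation}\label{eq:planch}
\int\frac{(p_\theta-p_0)^2(y)}{G(Uy)}\dd y\lesssim\theta^2U^{k-4\eta}.
\end{equation}

Next we bound $p_0$ from below. With probability bounded away from zero, $T\le1$, exactly one jump comes from $c_1G$, and the rest of the increment lies in a fixed ball. The last point uses $\int|y|^2\nu_0\lesssim1$. Hence $p_0(y)\gtrsim G(y)\ge G(Uy)$.

For $k=2\eta$ we gain a logarithm. If $|y|^2\ge1/U$, then $G(y)\ge UG(Uy)$. If $|y|^2\le1/U\le t\le1$, the density of $X_t$ at $y$ is at least of order $t^{-k/2}$, because its jump part is $O(\sqrt t)$ with probability at least $\frac12$. For such $y$ we get $p_0(y)\gtrsim\int_{1/U}^1t^{-1}\dd t$. So $p_0(y)\gtrsim G(Uy)\log U$ for all $y$.

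In both cases \eqref{eq:planch} yields $\int(p_\theta-p_0)^2/p_0\lesssim U^{-2\beta}/\Lambda(U)$. For $U=C[1/n]^{-1/(2\beta+\kappa)}$ with large $C$, this integral is at most $1/(2n)$. The product laws then have total variation distance at most $\frac12$. Since $\|\Sigma_\theta-\Sigma_0\|_\infty=\theta\asymp\rho(1/n)\asymp\rho(k/n)$, the proof is complete.\qed

\appendix
\section{Information bounds for Gaussian mixtures}

Let $P$ be a probability measure on $\R^d$. If $\Phi=\F[\ell P]$ with $\ell\in L^2(P)$, put $\JJ(\Phi\mid P):=\int|\ell|^2\dd P$. Otherwise put $\JJ(\Phi\mid P):=\infty$. Thus $\JJ^{1/2}$ satisfies the triangle inequality in $\Phi$. Let $\zeta$ be a standard complex Gaussian vector in $\mathbb C^d$, with $\E\zeta\zeta^*=I$. For an entire function $F$ and a positive definite matrix $K$, set $\|F\|_K^2:=\E|F(K^{-1/2}\zeta)|^2$. The following facts are classical, and (ii) is Bargmann's isometry \cite{Ba}.

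\begin{lem}\label{lem:info}\hspace*{1em}
\begin{enumerate}
\item For mixtures over a random index $\Xi$ we have $\JJ(\E\Phi_\Xi\mid\E P_\Xi)\le\E\JJ(\Phi_\Xi\mid P_\Xi)$. For every probability measure $P'$ we have $\JJ(\Phi\cdot\F P'\mid P*P')\le\JJ(\Phi\mid P)$.
\item If $\|F\|_K<\infty$, then $\JJ(F\cdot\F\NN_K\mid\NN_K)=\|F\|_K^2$.
\item Let $\phi_\tau=\F P_\tau$ be continuously differentiable in $\tau$, with $\JJ(\partial_\tau\phi_\tau\mid P_\tau)\le\II$ for all $\tau$. Then $\int(\sqrt{\mathrm dP_\tau}-\sqrt{\mathrm dP_{\tau'}})^2\le\frac14(\tau-\tau')^2\II$.
\end{enumerate}
In particular, let $\F P=\E[\tilde\phi_\Xi\,\F\NN_{K_\Xi}]$ with characteristic functions $\tilde\phi_\Xi$. Then
\begin{equation}\label{eq:mix}
\JJ\big(\E[F_\Xi\,\tilde\phi_\Xi\,\F\NN_{K_\Xi}]\bigm|P\big)\le\E\|F_\Xi\|_{K_\Xi}^2 .
\end{equation}
\end{lem}

\begin{proof}
(i) In both cases the new function $\ell$ is a conditional expectation of the old one, so Jensen's inequality applies.

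(ii) After a linear change of variables, $K=I$. Write $F(u)=\sum_\alpha F_\alpha u^\alpha$ in multi-index notation. The Hermite polynomials satisfy $\F[H_\alpha\NN_I](u)=(iu)^\alpha e^{-|u|^2/2}$. Both $(H_\alpha)$ in $L^2(\NN_I)$ and the monomials $(\zeta^\alpha)$ are orthogonal, with squared norms $\alpha!$. Hence $\ell=\sum_\alpha i^{-|\alpha|}F_\alpha H_\alpha$ has the required Fourier transform and norm.

(iii) Since $|\partial_\tau\phi_\tau|\le\sqrt\II$, Fourier inversion shows that $P_\tau*\NN_{\eps I}$ has a positive density $p_\tau$ that is continuously differentiable in $\tau$. By (i), $\int(\partial_\tau\sqrt{p_\tau})^2\le\II/4$. Integrating in $\tau$ proves the bound for the smoothed laws. Let $\eps\to0$, using that the Hellinger distance is lower semi-continuous under weak convergence.

Finally, \eqref{eq:mix} follows from (i) and (ii).
\end{proof}

\end{document}
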